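\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rnp}{\mathbb{R}^{n\times p}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\proj}{\mathrm{Proj}_{\cM}}
\newcommand{\Xin}{X_{\mathrm{init}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}
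\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\mean}{\frac1d\sum_{i=1}^d}

\begin{document}

\title{Optimal Communication Complexity of Decentralized\\ Composite Optimization on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of a smooth function plus a convex regularizer over a compact submanifold by $d$ agents on a network with spectral gap $\gamma$. The method of Wang, Bao, and Liu finds an $\epsilon$-stationary point in $\cO(\epsilon^{-2})$ iterations, but its guarantee requires multiple consensus steps and amounts to $\cO(d\log d\,\gamma^{-1}\epsilon^{-2})$ communication rounds. We give a method that needs $\cO(\gamma^{-1/2}\epsilon^{-2})$ rounds, with one consensus step per iteration and no dependence on $d$. A variant attains the same bound with $\cO(\epsilon^{-2})$ gradient evaluations per agent. Lower bounds on the Stiefel manifold show that both counts are optimal up to absolute constants, even among randomized algorithms with unrestricted messages. If accuracy is required at every agent, rather than in mean square, the optimal number of rounds is $\Theta(\gamma^{-1/2}(\epsilon^{-2}+\log d))$ on large, poorly connected networks. We also show that the original method converges with a single consensus step, which answers a question of its authors.
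\end{abstract}

\section{Introduction}

Consider $d$ agents that cooperate over a network to solve
\begin{equation}\label{opt}
\min_{X\in\cM}\; h(X):=f(X)+r(X),\qquad f:=\mean f_i,
\end{equation}
where only agent $i$ has access to $f_i$, while the regularizer $r$ and the set $\cM\subset\Rnp$ are common knowledge. Sparse principal component analysis is the standard example. We work under the hypotheses of Wang, Bao, and Liu \cite{WBL}.

\begin{assumption}\label{a:obj}
The data of \eqref{opt} have the following properties.
\begin{enumerate}
\item $\cM$ is a compact smooth embedded submanifold without boundary. We fix $R>0$ such that $\cM$ is $R$-proximally smooth, that is, points at distance less than $R$ from $\cM$ have a unique nearest point in $\cM$. Such an $R$ always exists.
\item Each $f_i$ is differentiable, and $\nabla f_i$ is $L_f$-Lipschitz on $\conv(\cM)$.
\item $r:\Rnp\to\mathbb R$ is convex and $L_r$-Lipschitz.
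\end{enumerate}
\end{assumption}

All agents start from the same point $\Xin\in\cM$. Put $M_g:=\max_i\max_{X\in\cM}\norm{\nabla f_i(X)}$ and $\zeta^2:=\mean\norm{\nabla f_i(\Xin)-\nabla f(\Xin)}^2$, so that $\zeta\le M_g$. Our bounds involve the problem only through two positive numbers $L$ and $\Delta$ with
\begin{equation}\label{LD}
L\ge L_f+\frac{M_g+L_r}{R},\qquad \Delta\ge h(\Xin)-\min_{\cM}h+\frac{\zeta^2}{L}.
\end{equation}

\subsection{Network Setting}

In one \emph{round}, each agent sends a message to its neighbors in a connected undirected graph on $\{1,\dots,d\}$. Let $J:=\bb 1\bb 1^\top/d$.

\begin{assumption}\label{a:net}
The mixing matrix $W\in\mathbb R^{d\times d}$ is symmetric, nonnegative, and stochastic, and $W_{ij}=0$ for distinct nonadjacent agents. It satisfies $\norm{W-J}_2\le\sigma$ for a known $\sigma\in[0,1)$.
\end{assumption}

We call $\gamma:=1-\sigma$ the spectral gap. Assumptions \ref{a:obj} and \ref{a:net} are in force throughout.

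\subsection{Literature Survey}

In Euclidean space, the lower bound $\Omega(\gamma^{-1/2}\epsilon^{-2})$ for smooth nonconvex problems is known \cite{SunHong,LuDeSa,Yuan}. With a convex regularizer or convex constraints, this order is attained in \cite{Xin} up to a logarithmic factor or an additive term depending on $d$.

On a manifold, averaging destroys feasibility, and the projection that restores it can be expansive. One group of methods therefore uses enough consensus steps to keep every agent near the mean. It includes the smooth methods \cite{ChenGarcia,DengHu} and the subgradient method DRSM \cite{DRSM}. It also includes DR-ProxGT \cite{WBL}, which lowered the iteration complexity for \eqref{opt} to $\cO(\epsilon^{-2})$ from the $\cO(\epsilon^{-4})$ of the smoothing method THANOS \cite{THANOS}. The main theorem of \cite{WBL} requires on the order of $\gamma^{-1}\log d$ consensus steps per iteration, and two stepsizes of order at most $d^{-1/2}$. For residuals normalized per agent, it thus gives $\cO(d\log d\,\gamma^{-1}\epsilon^{-2})$ rounds. That paper ends by asking whether one consensus step is enough.

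A second group uses a single step. Hu and Deng \cite{HuDeng} proved convergence for smooth problems by confining the iterates to a small neighborhood of consensus, and Li and Hu \cite{LiHu} gave a retraction-free method for smooth problems on the Stiefel manifold. For \eqref{opt}, Xiong et al.\ \cite{PREXTRA} report an $\cO(\epsilon^{-2})$ bound for PR-EXTRA. The stepsizes in \cite{HuDeng,PREXTRA} shrink as $d$ grows and as $\gamma$ decreases. We know of no earlier bound for \eqref{opt} that is independent of $d$ or has the factor $\gamma^{-1/2}$, and of no lower bound for it.

\subsection{Our Contributions}

We determine the communication complexity of \eqref{opt} up to absolute constants; see Table~\ref{tb}.
\begin{enumerate}
\item A new method, DR-ProxAT, needs $\cO(\gamma^{-1/2}L\Delta\epsilon^{-2})$ rounds with one consensus step per iteration. A multi-step variant has the same round count and evaluates $\cO(L\Delta\epsilon^{-2})$ gradients per agent (Theorem~\ref{t:main} and Corollary~\ref{c:main}).
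\item For all $d\ge2$ and $\gamma\in(0,1]$, the worst-case number of rounds in high dimension is
\[
\Theta\big(\min\{d,\gamma^{-1/2}\}\,L\Delta\epsilon^{-2}\big).
\]
If every single agent must be accurate and $1/d\le\gamma\le1/3600$, it is $\Theta(\gamma^{-1/2}(L\Delta\epsilon^{-2}+\log d))$. The lower bounds are in Theorem~\ref{t:low}.
\item DR-ProxGT itself converges with a single consensus step (Theorem~\ref{t:single}).
\end{enumerate}
The analysis of DR-ProxAT never requires each agent to be near the mean. It relies on inequalities that hold on all of $\cM$, and on a merit function defined on probability measures on $\cM$. Control in mean square then suffices, which is why $d$ drops out.

\begin{table}[ht]
\centering
\caption{Cost of an $\epsilon$-stationary point of \eqref{opt}, each in the residual of the cited work. A star means that the dependence on the network is hidden in the constant.}\label{tb}
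\begin{tabular}{lccc}
\toprule
Algorithm & Rounds per iteration & Gradients per agent & Total rounds\\
\midrule
DR-ProxGT \cite{WBL} & $\cO(\gamma^{-1}\log d)$ & $\cO(d\epsilon^{-2})$ & $\cO(d\log d\,\gamma^{-1}\epsilon^{-2})$\\
PR-EXTRA \cite{PREXTRA} & $1$ & $\cO(\epsilon^{-2})^*$ & $\cO(\epsilon^{-2})^*$\\
\midrule
DR-ProxGT (Theorem \ref{t:single}) & $1$ & $\cO(\sqrt d\,\gamma^{-2}\epsilon^{-2})$ & $\cO(\sqrt d\,\gamma^{-2}\epsilon^{-2})$\\
DR-ProxAT, scheme II & $1$ & $\cO(\gamma^{-1/2}\epsilon^{-2})$ & $\cO(\gamma^{-1/2}\epsilon^{-2})$\\
DR-ProxAT, scheme III & $\lceil4\gamma^{-1/2}\rceil$ & $\cO(\epsilon^{-2})$ & $\cO(\gamma^{-1/2}\epsilon^{-2})$\\
Lower bound, $d\ge\gamma^{-1/2}$ & & $\Omega(\epsilon^{-2})$ & $\Omega(\gamma^{-1/2}\epsilon^{-2})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Notations}

We write $\ip{\cdot,\cdot}$ and $\norm\cdot$ for the Frobenius inner product and norm, and $\norm\cdot_2$ for the spectral norm. The tangent space at $X\in\cM$ is $\cT_X$, and $\Pi_X$ is the orthogonal projection onto it. The set of points of $\cM$ nearest to $Y$ is $\proj(Y)$. It is nonempty, and any of its elements may be used.

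A bold letter denotes a stack $\bb V=(V_1,\dots,V_d)$, with mean $\hat V$ and norm $\av{\bb V}:=(\mean\norm{V_i}^2)^{1/2}$. Matrices in $\mathbb R^{d\times d}$ act on the agent index, and $\bb V-Q$ means that $Q$ is subtracted from every block. For a scalar sequence, $[a]_K:=(\sum_{k=0}^{K-1}a_k^2)^{1/2}$. From Section~\ref{s:pre} on, $\cO$, $\Omega$, and $\Theta$ hide only absolute constants, and
\[
\tau:=\frac1{64L}.
\]

\subsection{Outline}

Section~\ref{s:pre} collects the geometric and consensus estimates. The algorithm is described in Section~\ref{s:alg} and analyzed in Section~\ref{s:conv}. Section~\ref{s:single} treats DR-ProxGT with one consensus step, Section~\ref{s:low} proves the lower bounds, and Section~\ref{s:end} concludes.

\section{Preliminaries}\label{s:pre}

\subsection{Stationarity Condition}

A point $X\in\cM$ is \emph{stationary} if $0\in\Pi_X(\nabla f(X)+\partial r(X))$. This condition is necessary for a local minimum on $\cM$ of any smooth-plus-convex function \cite{YZS,ManPG}. A lower bound needs a residual that does not refer to an algorithm, so we measure near-stationarity in the spirit of \cite{DD}.

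\begin{definition}
For $X\in\Rnp$, let
\[
\omega(X):=\inf_{V\in\cM}\Big\{L\norm{X-V}+\dist\big(0,\Pi_V(\nabla f(V)+\partial r(V))\big)\Big\}.
\]
\end{definition}

The function $\omega$ is $L$-Lipschitz. It vanishes exactly at the stationary points, because $\Pi_V$ is continuous in $V$, and $\partial r$ is bounded and has a closed graph.

\subsection{Proximal Smoothness}

We use Federer's inequality \cite[Theorem 4.18]{Federer}: for all $X,V\in\cM$,
\begin{equation}\label{fed}
\norm{V-X-\Pi_X(V-X)}\le\frac{\norm{V-X}^2}{2R}.
\end{equation}
Like \eqref{fed}, the next two estimates need no smallness assumption.

\begin{lemma}\label{l:geo}
(a) If $X\in\cM$ and $S\in\cT_X$, then $\dist(X+S,\cM)\le\norm S^2/(2R)$.

(b) If $\mu$ is a probability measure on $\cM$ with mean $Q$ and variance $v^2=\int\norm{V-Q}^2d\mu(V)$, then $\dist(Q,\cM)\le\min\{v,v^2/R\}$.
\end{lemma}

\begin{proof}
(a) Let $c$ be the geodesic with $c(0)=X$ and $c'(0)=S$, which exists for all times by compactness. It has speed $\norm S$, and $c''$ is normal. Applying \eqref{fed} to $c(t)$ and $c(t+s)$ and letting $s\to0$ gives $\norm{c''}\le\norm S^2/R$. Hence $\norm{c(1)-X-S}\le\norm S^2/(2R)$.

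(b) Let $X\in\proj(Q)$. Then $N:=Q-X$ is normal at $X$, and $\norm N\le v$. By \eqref{fed},
\[
\norm N^2=\int\ip{N,V-X}\,d\mu\le\norm N\,\frac{v^2+\norm N^2}{2R}\le\norm N\,\frac{v^2}{R}.\qedhere
\]
\end{proof}

\subsection{Proximal Steps on Tangent Spaces}

As in \cite{WBL}, the local computation is the convex subproblem of Chen et al.\ \cite{ManPG},
\begin{equation}\label{sub}
S(X,D):=\operatorname*{arg\,min}_{S\in\cT_X}\;\ip{D,S}+\frac1{2\tau}\norm S^2+r(X+S).
\end{equation}
The following lemma bounds only a reference gradient $G$, and not the local estimate $D$.

\begin{lemma}\label{l:step}
Let $X,V\in\cM$ and $D,G\in\Rnp$ with $\norm G+L_r\le LR$. Put $\varphi:=r+\ip{G,\cdot}$, $S:=S(X,D)$, and $e:=\tau\norm{D-G}$. Let $U$ be $X+S$ or an element of $\proj(X+S)$. Then $\norm S\le R/64+e$, $\norm{U-X}\le2\norm S$, and
\[
\tau\big(\varphi(U)-\varphi(V)\big)\le\ip{S,V-X}-\norm S^2+\frac{\norm S^2+\norm{V-X}^2}{128}+e\big(\norm S+\norm{V-X}\big).
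\]
\end{lemma}

\begin{proof}
Optimality in \eqref{sub} gives $\Xi\in\partial r(X+S)$ with $S=-\tau\Pi_X(D+\Xi)$. Thus $\norm S\le\tau LR+e$. The second bound follows from $\dist(X+S,\cM)\le\norm S$.

Let $H:=\Pi_X(V-X)$. Since $H-S$ is tangent, convexity gives
\[
r(X+S)-r(X+H)\le\ip{\Xi,S-H}=\ip{D+S/\tau,H-S}.
\]
Using $\ip{S,H}=\ip{S,V-X}$ and $\norm H\le\norm{V-X}$, we obtain
\[
\tau\big(\varphi(X+S)-\varphi(X+H)\big)\le\ip{S,V-X}-\norm S^2+e\big(\norm S+\norm{V-X}\big).
\]
The function $\varphi$ is $LR$-Lipschitz. So Lemma~\ref{l:geo}(a) gives $\varphi(U)\le\varphi(X+S)+L\norm S^2/2$, and \eqref{fed} gives $\varphi(X+H)\le\varphi(V)+L\norm{V-X}^2/2$.
\end{proof}

\begin{lemma}\label{l:omega}
For $X\in\cM$ and $D\in\Rnp$, we have $\tau\omega(X)\le4\big(\norm{S(X,D)}+\tau\norm{D-\nabla f(X)}\big)$.
\end{lemma}

\begin{proof}
Let $V$ minimize $h+\norm{\cdot-X}^2/(2\tau)$ on $\cM$, and put $\rho:=\norm{V-X}$. The optimality condition at $V$ gives $\omega(X)\le(L+1/\tau)\rho$.

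Apply Lemma~\ref{l:step} with $G=\nabla f(X)$ and $U\in\proj(X+S)$, and write $s=\norm S$. The choice of $V$ and the smoothness of $f$ give
\[
\frac{\rho^2}2-2s^2\le\tau\big(h(U)-h(V)\big)\le\tau\big(\varphi(U)-\varphi(V)\big)+\frac{4s^2+\rho^2}{128}.
\]
With $b:=s+e$, the lemma now yields $\frac{31}{64}\rho^2\le b\rho+1.04\,b^2$. Hence $\rho\le3b$.
\end{proof}

\subsection{Consensus in the Ambient Space}

A \emph{scheme} is a pair $(A,\beta)$, where $A\in\mathbb R^{d\times d}$ is symmetric, $A\bb1=\bb1$, and $\beta\in[0,1)$. Define
\[
P_{-1}=P_0=I,\qquad P_{m+1}=(1+\beta)AP_m-\beta P_{m-1},\qquad g_m:=\norm{P_m-J}_2.
\]
The scheme has \emph{gain} $\Gamma\ge1$ if $g_m\le2$ for all $m\ge0$ and $\sum_{m\ge0}g_m\le\Gamma$.

The \emph{tracker} of a sequence of stacks $\bb B^k$ is the sequence $\bb Z^k$ given by $\bb Z^0=\tilde{\bb Z}^0=\bb B^0$ and
\begin{equation}\label{track}
\bb Z^{k+1}=(1+\beta)A\bb Z^k-\beta\tilde{\bb Z}^k+\bb B^{k+1}-\bb B^k,\qquad
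\tilde{\bb Z}^{k+1}=\bb Z^k+\bb B^{k+1}-\bb B^k.
\end{equation}
This is dynamic average consensus \cite{ZM} with the momentum of \cite{LiuMorse}; a similar loopless acceleration appears in \cite{Song}. By induction,
\[
\bb Z^k=P_k\bb B^0+\sum_{j<k}P_{k-1-j}(\bb B^{j+1}-\bb B^j),
\]
and $\tilde{\bb Z}^k$ has the same form with each index of $P$ lowered by one. Since $JP_m=J$,
\begin{equation}\label{conv}
\hat Z^k=\hat B^k,\qquad \av{\bb Z^k-\hat Z^k}\le g_k\av{\bb B^0-\hat B^0}+\sum_{j<k}g_{k-1-j}\av{\bb B^{j+1}-\bb B^j}.
\end{equation}

The following bounds are of a standard kind; see also \cite{Scaman}.

\begin{lemma}\label{l:scheme}
Let $q:=1-\sqrt{\gamma/2}$. Each of the following schemes has the stated gain and number of rounds per product with $A$.
\begin{enumerate}
\item[I.] $A=W$, $\beta=0$: gain $1/\gamma$, one round.
\item[II.] $A=(I+W)/2$, $\beta=q^2$: gain $8/\sqrt\gamma$, one round. Here $g_m\le2\exp(-m\sqrt{\gamma/8})$.
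\item[III.] $A$ is the matrix $P_t$ of scheme II with $t=\lceil4/\sqrt\gamma\rceil$, and $\beta=0$: gain $2$, $t$ rounds.
\item[IV.] $A=J$, $\beta=0$: gain $1$, at most $2d$ rounds along a spanning tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Schemes I and IV are immediate. In scheme II, an eigenvalue $\lambda$ of $A$ on $\bb1^\perp$ lies in $[0,q(2-q)]$, and $(1+q^2)(2-q)\le2$. So $(1+q^2)\lambda=2q\cos\theta$ for some $\theta\in[0,\pi/2]$. The corresponding eigenvalue of $P_m$ is $q^m(C_m-qC_{m-1})$, where $C_m=\sin((m+1)\theta)/\sin\theta$, extended by continuity to $\theta=0$. Now $|C_{m-1}|\le m$ and $C_m-C_{m-1}=\cos((m+\frac12)\theta)/\cos(\theta/2)$. With $y=(1-q)m$, it follows that
\[
g_m\le e^{-y}(\sqrt2+y)\le2e^{-y/2}.
\]
Summing gives $\sum_mg_m\le2(1+\sqrt{8/\gamma})\le8/\sqrt\gamma$. In scheme III, this bound gives $\norm{A-J}_2\le2e^{-\sqrt2}<1/2$.
\end{proof}

\section{Decentralized Riemannian Proximal Average Tracking}\label{s:alg}

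In DR-ProxGT the projection sits inside the consensus recursion. We move it outside, much as dual averaging \cite{Duchi} does for convex constraints, so that consensus stays linear. Agent $i$ keeps a slowly moving point $Q_i\in\conv(\cM)$, an estimate $Y_i$ of the mean $\hat Q$, and an estimate $D_i$ of the mean gradient.

\paragraph{Step 1: $X$- and $S$-update.} The agent projects its estimate and solves one subproblem:
\begin{equation}\label{up1}
X_i^k\in\proj(Y_i^k),\qquad S_i^k:=S(X_i^k,D_i^k).
\end{equation}

\paragraph{Step 2: $Q$-update.} The agent takes a relaxed step, as in \cite{NEXT}, toward a feasible point:
\begin{equation}\label{up2}
U_i^k\in\proj(X_i^k+S_i^k),\qquad Q_i^{k+1}:=(1-\eta)Q_i^k+\eta U_i^k.
\end{equation}

\paragraph{Step 3: $Y$- and $D$-update.} The sequence $\bb Y^k$ is the tracker of $\bb Q^k$, and $\bb D^k$ is the tracker of $\bb G^k$, where $G_i^k:=\nabla f_i(Q_i^k)$.

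\medskip
An iteration costs each agent one gradient, one subproblem, and two projections. The pair $(Y_i^k,D_i^k)$ is communicated in one product with $A$.

\begin{algorithm}[ht]
\caption{Decentralized Riemannian proximal average tracking (DR-ProxAT).}\label{alg}
\KwIn{$\Xin\in\cM$ and a scheme $(A,\beta)$ with gain $\Gamma$.}
Set $\tau:=1/(64L)$ and $\eta:=1/(64\Gamma)$.\\
Set $Q_i^0=Y_i^0=\tilde Y_i^0:=\Xin$ and $D_i^0=\tilde D_i^0:=\nabla f_i(\Xin)$ for all $i$.\\
\For{$k=0,1,2,\dots$}{
Each agent computes $X_i^k$, $S_i^k$, and $Q_i^{k+1}$ by \eqref{up1} and \eqref{up2}.\\
Compute $\bb Y^{k+1}$ by \eqref{track} with $\bb B=\bb Q$, and $\bb D^{k+1}$ by \eqref{track} with $\bb B=\bb G$.
}
\KwOut{the feasible points $X_i^k$.}
\end{algorithm}

\section{Convergence Analysis}\label{s:conv}

We view $Q_i^k$ as the mean of a probability measure on $\cM$. With $\delta_U$ the unit mass at $U$, define
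\[
\mu_i^0:=\delta_{\Xin},\qquad\mu_i^{k+1}:=(1-\eta)\mu_i^k+\eta\,\delta_{U_i^k},\qquad\mu^k:=\mean\mu_i^k.
\]
Then $\mu_i^k$ has mean $Q_i^k$, and $\mu^k$ has mean $\hat Q^k=\hat Y^k$. We use the following quantities.
\begin{itemize}
\item $v_k^2:=\int\norm{V-\hat Q^k}^2d\mu^k(V)$, so that $v_0=0$.
\item $x_k:=\av{\bb X^k-\hat Q^k}$, $u_k:=\av{\bb U^k-\hat Q^k}$, $s_k:=\av{\bb S^k}$, and $e_k:=\tau\av{\bb D^k-\hat D^k}$.
\item $w_k:=\eta\sum_{j<k}g_{k-1-j}(u_j+v_j)$ and $\Lambda:=\sqrt{\tau\Delta/\eta}$.
\end{itemize}

\subsection{Boundedness of Iterates}

We begin with the relations among these quantities.

\begin{lemma}\label{l:rel}
For every $k$,
\begin{gather}
\norm{\hat D^k-\nabla f(\hat Q^k)}\le Lv_k,\qquad\norm{\hat D^k}\le M_g+L_fv_k,\label{r1}\\
\av{\bb Y^k-\hat Q^k}\le w_k,\qquad e_k\le\tau\zeta g_k+w_k/64,\label{r2}\\
x_k\le2w_k+v_k^2/R,\qquad u_k\le x_k+2s_k,\qquad v_{k+1}^2\le(1-\eta)v_k^2+\eta u_k^2.\label{r3}
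\end{gather}
\end{lemma}

\begin{proof}
Both $\norm{Q_i^k-\hat Q^k}^2$ and $\dist(Q_i^k,\cM)^2$ are at most $\int\norm{V-\hat Q^k}^2d\mu_i^k$, and these integrals average to $v_k^2$. Since $\hat D^k=\mean\nabla f_i(Q_i^k)$, this proves \eqref{r1}. It also gives
\[
\av{\bb Q^{k+1}-\bb Q^k}=\eta\av{\bb U^k-\bb Q^k}\le\eta(u_k+v_k),
\]
so \eqref{r2} follows from \eqref{conv}.

For any $Y$ and $X\in\proj(Y)$, we have $\norm{X-Y}\le\norm{Y-\hat Q^k}+\dist(\hat Q^k,\cM)$. By Lemma~\ref{l:geo}(b),
\begin{equation}\label{onept}
\norm{X-\hat Q^k}\le2\norm{Y-\hat Q^k}+v_k^2/R.
\end{equation}
This gives the bound on $x_k$. The bound on $u_k$ follows from $\norm{U_i^k-X_i^k}\le2\norm{S_i^k}$. Finally, $v_{k+1}^2\le\int\norm{V-\hat Q^k}^2d\mu^{k+1}=(1-\eta)v_k^2+\eta u_k^2$.
\end{proof}

\begin{lemma}\label{l:bd}
For every $k$, we have $u_k\le R/8$, $v_k\le R/8$, and $\norm{\hat D^k}+L_r\le LR$.
\end{lemma}

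\begin{proof}
Assume the claim for all indices below $k$. Then $v_k\le R/8$ by \eqref{r3}, and the bound on $\hat D^k$ follows from \eqref{r1} and \eqref{LD}. Also $w_k\le\eta\Gamma R/4=R/256$, so $x_k\le3R/128$. Since $\zeta\le LR$ and $g_k\le2$, we have $e_k\le R/32+2^{-14}R$. Lemma~\ref{l:step} with $G=\hat D^k$ gives $s_k\le R/64+e_k$. Therefore $u_k\le15R/128+2^{-13}R<R/8$.
\end{proof}

\subsection{Consensus and Tracking Errors}

Next we bound the accumulated errors by the accumulated steps. The summation follows the small-gain approach of \cite{NOS}. Fix $K\ge1$ and write $[\,\cdot\,]$ for $[\,\cdot\,]_K$.

\begin{lemma}\label{l:sum}
We have $v_K^2\le\eta[u]^2$ and
\[
[v]\le[u]\le\frac52[s],\qquad[w]\le\frac{[u]}{32},\qquad[x]\le\frac{[s]}2,\qquad[e]\le\frac\Lambda{45}+\frac{[s]}{800}.
\]
\end{lemma}

\begin{proof}
Summing the last inequality of \eqref{r3} gives $v_K^2+\eta[v]^2\le\eta[u]^2$. Young's convolution inequality then gives $[w]\le\eta\Gamma([u]+[v])\le[u]/32$. By \eqref{r3} and Lemma~\ref{l:bd},
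\[
[x]\le2[w]+\tfrac18[v]\le\tfrac3{16}[u],\qquad[u]\le[x]+2[s].
\]
Thus $[u]\le\frac{32}{13}[s]$ and $[x]\le\frac6{13}[s]$. Finally, $[g]^2\le2\Gamma$ and $\zeta^2\le L\Delta$ imply $\tau^2\zeta^2[g]^2\le\Lambda^2/2048$. The bound on $[e]$ now follows from \eqref{r2}.
\end{proof}

\subsection{Sufficient Descent Property}

The merit function evaluates $f$ at the mean of $\mu^k$ and integrates $r$ against it:
\[
\Phi^k:=f(\hat Q^k)+\int r\,d\mu^k.
\]

\begin{proposition}\label{p:des}
For every $k$,
\[
\frac\tau\eta(\Phi^{k+1}-\Phi^k)\le-s_k^2+s_kx_k+e_k(s_k+v_k+x_k)+\frac{s_k^2+x_k^2+v_k^2+2u_kv_k+\eta u_k^2}{128}.
\]
\end{proposition}

\begin{proof}
We have $\hat Q^{k+1}-\hat Q^k=\eta(\hat U^k-\hat Q^k)$ and $\norm{\hat U^k-\hat Q^k}\le u_k$. Smoothness and \eqref{r1} give
\[
f(\hat Q^{k+1})-f(\hat Q^k)\le\eta\ip{\hat D^k,\hat U^k-\hat Q^k}+\eta Lu_kv_k+\tfrac12L\eta^2u_k^2.
\]
With $\varphi:=r+\ip{\hat D^k,\cdot}$, the recursion for $\mu^k$ therefore yields
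\[
\frac{\Phi^{k+1}-\Phi^k}\eta\le\mean\int\big(\varphi(U_i^k)-\varphi(V)\big)\,d\mu^k(V)+\frac L2(2u_kv_k+\eta u_k^2).
\]
By Lemma~\ref{l:bd}, we may apply Lemma~\ref{l:step} to the integrand, with $X=X_i^k$, $D=D_i^k$, and $G=\hat D^k$. The term $\ip{S_i^k,V-X_i^k}$ is affine in $V$, so its averaged integral is $\mean\ip{S_i^k,\hat Q^k-X_i^k}\le s_kx_k$. The other terms are bounded by the Cauchy--Schwarz inequality and the identity
\[
\mean\int\norm{V-X_i^k}^2d\mu^k=v_k^2+x_k^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:s}
For every $K$, we have $[s]\le2.2\,\Lambda$.
\end{corollary}

\begin{proof}
Sum Proposition~\ref{p:des} over $k<K$. The Cauchy--Schwarz inequality, Lemma~\ref{l:sum}, and $\eta\le1/64$ give
\[
\frac\tau\eta(\Phi^K-\Phi^0)\le-\frac12[s]^2+4[e][s]+\frac{20.1}{128}[s]^2\le-\frac13[s]^2+\frac4{45}\Lambda[s].
\]
We have $\Phi^0=h(\Xin)$. Since $\int f\,d\mu^K\le f(\hat Q^K)+Lv_K^2/2$ and $\mu^K$ is supported on $\cM$, we also have $\Phi^K\ge\min_\cM h-Lv_K^2/2$. Hence
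\[
\frac\tau\eta(\Phi^K-\Phi^0)\ge-\Lambda^2-\frac{[u]^2}{128}\ge-\Lambda^2-\frac{[s]^2}{20}.
\]
It follows that $\frac14[s]^2\le\Lambda^2+\frac4{45}\Lambda[s]$, which implies the claim.
\end{proof}

\subsection{Global Convergence}

Let $\omega_k^2:=\mean\omega(X_i^k)^2$. The following residual contains $\omega_k$ and normalized forms of the three quantities bounded in \cite{WBL}:
\begin{equation}\label{res}
\cE^k:=\omega_k^2+L^2\av{\bb X^k-\hat X^k}^2+\av{\bb D^k-\hat D^k}^2+\tau^{-2}\av{\bb S^k}^2.
\end{equation}

\begin{theorem}\label{t:main}
For any scheme with gain $\Gamma$, Algorithm~\ref{alg} satisfies
\[
\sum_{k=0}^\infty\cE^k\le\frac{100\Delta}{\eta\tau}=409600\,\Gamma L\Delta.
\]
The sequence $\bb X^k$ has accumulation points, and each has the form $(X^*,\dots,X^*)$ with $X^*$ stationary for \eqref{opt}.
\end{theorem}

\begin{proof}
By \eqref{r1},
\[
\norm{D_i^k-\nabla f(X_i^k)}\le\norm{D_i^k-\hat D^k}+Lv_k+L\norm{X_i^k-\hat Q^k}.
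\]
So Lemma~\ref{l:omega} gives $\tau\omega_k\le4(s_k+e_k+(v_k+x_k)/64)$. By Lemma~\ref{l:sum} and Corollary~\ref{c:s},
\begin{equation}\label{om}
\tau[\omega]\le4\big(1.05[s]+\Lambda/45\big)\le9.4\,\Lambda.
\end{equation}
Since $\av{\bb X^k-\hat X^k}\le x_k$, we obtain
\[
\tau^2\sum_{k<K}\cE^k\le(9.4\Lambda)^2+([x]/64)^2+[e]^2+[s]^2\le100\Lambda^2.
\]
Now let $K\to\infty$. In particular $\cE^k\to0$, and the last assertion follows from the compactness of $\cM$ and the continuity of $\omega$.
\end{proof}

\begin{corollary}\label{c:main}
Let $\epsilon^2\le L\Delta$ and $K=\lceil409600\,\Gamma L\Delta/\epsilon^2\rceil$. Let $k$ be uniform on $\{0,\dots,K-1\}$ and common to all agents.
\begin{enumerate}
\item[(a)] We have $\min_{j<K}\cE^j\le\mathbb E\,\cE^k\le\epsilon^2$. Schemes II and III use $\cO(\gamma^{-1/2}L\Delta\epsilon^{-2})$ rounds, and scheme IV uses $\cO(dL\Delta\epsilon^{-2})$ rounds. Schemes III and IV use $\cO(L\Delta\epsilon^{-2})$ gradients and subproblems per agent.
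\item[(b)] After $\cO(\gamma^{-1/2}\log(2d))$ further rounds, the agents hold points $X_i'\in\cM$ with $\mathbb E\max_i\omega(X_i')^2\le\epsilon^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{t:main} and Lemma~\ref{l:scheme}. For (b), take the matrix $P_t$ of scheme II with $t=\lceil\sqrt{8/\gamma}\,\ln(2\sqrt d)\rceil$, so that $\norm{P_t-J}_2\le d^{-1/2}$. Put $\bb Y':=P_t\bb Y^k$ and choose $X_i'\in\proj(Y_i')$. By \eqref{r2}, $\max_i\norm{Y_i'-\hat Q^k}\le w_k$. Since $\omega$ is $L$-Lipschitz, $\omega(\hat Q^k)\le\omega_k+Lx_k$. Then \eqref{onept} gives
\[
\max_i\omega(X_i')\le\omega_k+L(x_k+2w_k+v_k/8).
\]
By Lemma~\ref{l:sum} and \eqref{om}, the $[\,\cdot\,]_K$-norm of the right side is at most $9.4\Lambda/\tau+L[s]\le10\Lambda/\tau$.
\end{proof}

\begin{remark}
The term $\zeta^2/L$ in $\Delta$ can be traded for a one-time cost. Initializing $\bb D^0=\tilde{\bb D}^0=P_t\bb G^0$, with $P_t$ from scheme II, preserves the mean. In the proofs it replaces $\zeta$ by at most $2\zeta\exp(-t\sqrt{\gamma/8})$.
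\end{remark}

\section{DR-ProxGT with a Single Consensus Step}\label{s:single}

We now turn to the question in \cite{WBL}. With one consensus step, DR-ProxGT starts from $X_i^0=\Xin$ and $D_i^0=\nabla f_i(\Xin)$, sets $S_i^k=S(X_i^k,D_i^k)$, and iterates
\[
\bb Z^k=W\bb X^k+\eta\bb S^k,\qquad X_i^{k+1}\in\proj(Z_i^k),\qquad D_i^{k+1}=(W\bb D^k)_i+\nabla f_i(X_i^{k+1})-\nabla f_i(X_i^k).
\]
Following the idea of Hu and Deng \cite{HuDeng}, we confine the iterates to a neighborhood of consensus whose radius is proportional to $\gamma$.

\begin{theorem}\label{t:single}
There is an absolute constant $c>0$ such that, for $\eta=c\gamma^2/\sqrt d$, this iteration satisfies
\[
\sum_{k=0}^\infty\cE^k=\cO\big(\sqrt d\,\gamma^{-2}L\Delta\big),
\]
with $\cE^k$ as in \eqref{res}. Every accumulation point of $\bb X^k$ is a consensus at a stationary point.
\end{theorem}

\begin{proof}
Define $s_k$, $e_k$, and $\Lambda$ as before, and now put $x_k:=\av{\bb X^k-\hat X^k}$. We take $c\le1/8$. Since $\hat D^k=\mean\nabla f_i(X_i^k)$, we have $\norm{\hat D^k}\le M_g$ and $\norm{\hat D^k-\nabla f(\hat X^k)}\le Lx_k$.

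\emph{Projection error.} Let $a_i:=\sum_jW_{ij}\norm{X_j^k-X_i^k}^2$, so that $\mean a_i\le4x_k^2$. At $X_i^k$, the tangent part of $(W\bb X^k)_i-X_i^k$ has norm at most $\sqrt{a_i}$. By \eqref{fed}, its normal part has norm at most $a_i/(2R)$. Lemma~\ref{l:geo}(a) then gives $\dist(Z_i^k,\cM)\le(\frac32a_i+\eta^2\norm{S_i^k}^2)/R$. Hence
\[
\mean\norm{X_i^{k+1}-Z_i^k}\le\pi_k:=\frac{6x_k^2+\eta^2s_k^2}R.
\]
Also $\av{\bb X^{k+1}-\bb X^k}\le2\av{\bb Z^k-\bb X^k}\le4x_k+2\eta s_k$. Consequently,
\[
\norm{\hat X^{k+1}-\hat X^k-\eta\hat S^k}\le\pi_k,\qquad x_{k+1}\le\sigma x_k+\eta s_k+\sqrt d\,\pi_k,\qquad e_{k+1}\le\sigma e_k+\frac{4x_k+2\eta s_k}{64}.
\]

\emph{Consensus and tracking.} We claim that $x_k\le\gamma R/(12\sqrt d)$ and $e_k\le R/64$ for all $k$. This holds for $k=0$. If it holds for $k$, then $s_k\le R/32$ by Lemma~\ref{l:step}, and so $\sqrt d\,\pi_k\le\gamma x_k/2+\eta s_k$. Thus
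\[
x_{k+1}\le(1-\gamma/2)x_k+2\eta s_k.
\]
As $2\eta s_k\le\gamma^2R/(24\sqrt d)$ and $4x_k+2\eta s_k\le\gamma R$, the claim holds for $k+1$. Unrolling the recursions and applying Young's convolution inequality gives
\begin{equation}\label{sg}
[x]_{K+1}\le\frac{4\eta}\gamma[s]_K,\qquad[e]_K\le\frac{\tau\zeta}{\sqrt\gamma}+\frac{18\eta}{64\gamma^2}[s]_K\le\Lambda+c[s]_K.
\end{equation}

\emph{Descent.} Let $\varphi:=r+\ip{\hat D^k,\cdot}$ and $V\in\proj(\hat X^k)$. Lemma~\ref{l:geo}(b) gives $\norm{V-\hat X^k}\le\min\{x_k,x_k^2/R\}$. Hence
\[
\av{\bb X^k-V}\le2x_k,\qquad\varphi(V)\le\varphi(\hat X^k)+Lx_k^2,\qquad h(V)\le h(\hat X^k)+Lx_k^2.
\]
Convexity of $\varphi$, Lemma~\ref{l:step}, and smoothness of $f$ give, respectively,
\begin{gather*}
\varphi(\hat X^{k+1})\le(1-\eta)\varphi(\hat X^k)+\frac\eta d\sum_{i=1}^d\varphi(X_i^k+S_i^k)+LR\pi_k,\\
\frac\tau d\sum_{i=1}^d\big(\varphi(X_i^k+S_i^k)-\varphi(V)\big)\le2s_kx_k-s_k^2+\frac{s_k^2+4x_k^2}{128}+e_k(s_k+2x_k),\\
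f(\hat X^{k+1})-f(\hat X^k)\le\ip{\hat D^k,\hat X^{k+1}-\hat X^k}+Lx_k(4x_k+2\eta s_k)+\frac L2(4x_k+2\eta s_k)^2.
\end{gather*}
Combining these, with an absolute constant $C$,
\[
\frac\tau\eta\big(h(\hat X^{k+1})-h(\hat X^k)\big)\le-\frac{s_k^2}2+2s_kx_k+e_k(s_k+2x_k)+C\Big(\frac{x_k^2}\eta+\eta s_k^2\Big).
\]
Sum over $k<K$ and use $h(\hat X^K)\ge\min_\cM h-Lx_K^2$. By \eqref{sg}, $[x]_K\le4c[s]_K$ and $[x]_{K+1}^2/\eta\le16c[s]_K^2$. We obtain
\[
\big(\tfrac12-C'c\big)[s]_K^2\le\Lambda^2+2\Lambda[s]_K
\]
with $C'$ absolute. If $c\le1/(4C')$, then $[s]_K\le9\Lambda$.

Lemma~\ref{l:omega} gives $\tau\omega_k\le4(s_k+e_k+x_k/32)$. Together with \eqref{sg}, this shows $\sum_k\cE^k=\cO(\Lambda^2/\tau^2)$, which is the stated bound. Accumulation points are handled as in Theorem~\ref{t:main}.
\end{proof}

\section{Lower Complexity Bounds}\label{s:low}

We allow a broad class of algorithms. The agents know $\cM$, $r$, the network, and all parameters, and they share a random seed. In each round, each agent evaluates $(f_i,\nabla f_i)$ at up to $N$ adaptively chosen points of $\conv(\cM)$, and then sends arbitrary messages to its neighbors. After $K$ rounds, agent $i$ outputs $X_i\in\cM$. Each action of an agent is a measurable function of the seed and its observations, defined for all observation sequences. Algorithm~\ref{alg} belongs to this class with $N=1$.

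\begin{theorem}\label{t:low}
There is an absolute constant $c>0$ with the following property. Let $d\ge2$, $\gamma\in(0,1]$, and $p,N\ge1$. Let $L,R,\Delta,\epsilon>0$ satisfy $\Delta\le LR^2$ and $\epsilon^2\le cL\Delta$. For large enough $n$, let $\cM=\{X\in\Rnp:X^\top X=R^2I_p\}$ and $r=0$. Then there is a network of $d$ agents satisfying Assumption~\ref{a:net} on which the following hold.
\begin{enumerate}
\item[(a)] If an algorithm achieves $\mathbb E\mean\omega(X_i)^2\le\epsilon^2$ for all $f_1,\dots,f_d$ satisfying \eqref{LD}, then
\[
K\ge c\min\{d,\gamma^{-1/2}\}\,L\Delta\epsilon^{-2}.
\]
\item[(b)] If it achieves $\mathbb E\max_i\omega(X_i)^2\le\epsilon^2$ for all such functions, and $1/d\le\gamma\le1/3600$, then
\[
K\ge c\,\gamma^{-1/2}\big(L\Delta\epsilon^{-2}+\log d\big).
\]
\end{enumerate}
\end{theorem}

This manifold is $R$-proximally smooth, being a scaled Stiefel manifold (see, e.g., \cite{HuDeng}). So both bounds match Corollary~\ref{c:main}. Any pair $(L,\Delta)$ is covered by a suitable $R$. For $\gamma=1$ the network is complete, and the case $N=1$ shows that $\Omega(L\Delta\epsilon^{-2})$ successive gradient evaluations are needed however much communication is allowed.

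We use a variant of the randomly rotated chain function of Carmon et al.\ \cite{Carmon}, split between distant agents as in \cite{Scaman,SunHong,LuDeSa}. Two further ingredients are needed: a gradient bound on the whole manifold, and a network that also exhibits the term $\log d$.

\subsection{The Network}

\begin{lemma}\label{l:net}
Let $m\ge1$ and $d\ge7m$ be integers, and let $b\ge3$ be the largest integer with $m(2^b-1)\le d$. There is a network of $d$ agents with $\norm{W-J}_2\le1-(60m)^{-2}$ and the following properties. It contains two sets $I_1,I_2$ of the same size, at least $d/16$, at distance at least $m$ from each other. It also contains an agent at distance at least $(b-3)m$ from $I_1\cup I_2$.
\end{lemma}

\begin{proof}
Form layers $j=1,\dots,bm$, and place $2^{\lceil j/m\rceil-1}$ agents in layer $j$. Fewer than $m2^b$ agents remain; add at most $2^b$ of them to each of the last $m$ layers. The layer sizes satisfy $\frac122^{j/m}\le n_j\le3\cdot2^{j/m}$.

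Join every agent in layer $j$ to every agent in layer $j+1$, with weight $1/(4\max\{n_j,n_{j+1}\})$, and complete the row sums on the diagonal. The diagonal entries are at least $1/2$, so $W$ is positive semidefinite.

Let $y\perp\bb1$, and let $E_j$ be the mean of $(y_i-y_{i'})^2$ over $i$ in layer $j$ and $i'$ in layer $j+1$. Then
\[
y^\top(I-W)y=\frac14\sum_j\min\{n_j,n_{j+1}\}E_j\ge\frac18\sum_j2^{j/m}E_j.
\]
Let $\bar y$ be the mean of $y$ on the last layer, and let $\rho_j$ be the root mean square of $y-\bar y$ on layer $j$. We have $\rho_j\le\sqrt{E_j}+\rho_{j+1}$ and $\rho_{bm}\le\sqrt{E_{bm-1}}$. Hence $\rho_j\le2\sum_{k\ge j-1}\sqrt{E_k}$, where $k$ ranges within $\{1,\dots,bm-1\}$. Since $\sum_{l\ge-1}2^{-l/(2m)}\le6m$, Young's convolution inequality gives
\[
\norm y^2\le\sum_jn_j\rho_j^2\le3(12m)^2\sum_k2^{k/m}E_k\le(60m)^2\,y^\top(I-W)y.
\]
This proves the spectral bound.

Let $I_1$ consist of the layers $(b-3)m+1,\dots,(b-2)m$, which hold $m2^{b-3}\ge d/16$ agents. Let $I_2$ be equally many agents from the last $m$ layers. The distant agent is the one in layer $1$.
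\end{proof}

For Theorem~\ref{t:low}, use this network with $m=\lfloor\min\{d/7,\gamma^{-1/2}/60\}\rfloor$ if that number is positive. Otherwise use the complete graph with $W=J$, two disjoint sets $I_1,I_2$ of size $\lfloor d/2\rfloor$, and $m=1$. In both cases $\norm{W-J}_2\le1-\gamma$ and
\begin{equation}\label{mk}
m\ge\tfrac1{120}\min\{d,\gamma^{-1/2}\},\qquad\kappa:=|I_1|/d\in[\tfrac1{16},\tfrac12].
\end{equation}

\subsection{The Objective Functions}

Rescaling $X$ by $1/R$ replaces $(L,\epsilon,\omega)$ by $(LR^2,R\epsilon,R\omega)$ and preserves $\Delta$. So we assume $R=1$ and $\Delta\le L$.

Fix a smooth nondecreasing function $\Psi$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Define the \emph{link}
\[
\ell(a,a'):=\Psi(-a)(2-\arctan a')-\Psi(a)(2+\arctan a').
\]
There is an absolute constant $B\ge1$ that bounds $|\ell|$, $\norm{\nabla\ell}$, and $\norm{\nabla^2\ell}_2$. Direct differentiation shows three facts.
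\begin{enumerate}
\item[(i)] $\ell$ and $\nabla\ell$ vanish when $|a|\le1/2$.
\item[(ii)] Both partial derivatives of $\ell$ are nonpositive.
\item[(iii)] $\partial\ell/\partial a'\le-1/2$ when $|a|\ge1$ and $|a'|\le1$.
\end{enumerate}
Set
\[
\lambda:=\frac{512B\epsilon}L,\qquad T:=\Big\lfloor\frac\Delta{64B^2L\lambda^2}\Big\rfloor,\qquad\alpha:=\frac{L\lambda^2}{2B}.
\]
Then $\lambda\sqrt T\le1/(8B)$. If $c$ is small enough, then $T\ge2$ and $T=\Omega(L\Delta\epsilon^{-2})$.

For $z\in\mathbb R^T$, with $z_0:=1$, link $j$ is $\ell(z_{j-1},z_j)$. Let $F_1$ be the sum of the odd links, $F_2$ the sum of the even links, and $F:=F_1+F_2$. Let $\xi_1,\dots,\xi_T$ be a uniformly random orthonormal system in $\mathbb R^n$, independent of the seed. Put $z_j(X):=\ip{\xi_j,X\bb e_1}/\lambda$, where $X\bb e_1$ is the first column of $X$. Define
\[
f_i(X):=\alpha F_\nu(z(X))\quad\text{for }i\in I_\nu,\ \nu=1,2,\qquad f_i:=0\quad\text{otherwise}.
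\]
Thus $f(X)=\kappa\alpha F(z(X))$.

\begin{lemma}\label{l:hard}
These functions satisfy \eqref{LD}. If $X\in\cM$ and $|z_T(X)|\le1/2$, then $\omega(X)\ge2\epsilon$.
\end{lemma}

\begin{proof}
The links within $F_\nu$ involve disjoint variables, so $\norm{\nabla^2F_\nu}_2\le B$ and $\norm{\nabla F_\nu}\le B\sqrt T$. Hence $L_f\le L/2$ and $M_g\le L\lambda\sqrt T/2\le L/2$. Moreover,
\[
h(\Xin)-\min_\cM h+\frac{\zeta^2}L\le2\kappa\alpha BT+\frac{M_g^2}L\le L\lambda^2T\le\Delta.
\]

Let $V\in\cM$ satisfy $|z_T(V)|<1$, and let $j$ be the first index with $|z_j(V)|<1$. Write $x:=V\bb e_1$ and $g:=\nabla f(V)\bb e_1$. By (ii) and (iii), $|\ip{g,\xi_j}|\ge\kappa\alpha/(2\lambda)$. Also $\norm g\le2\kappa\alpha B\sqrt T/\lambda$ and $|\ip{x,\xi_j}|<\lambda$.

Put $y:=\xi_j-\ip{x,\xi_j}x$ and $H:=(yx^\top-xy^\top)V$. Then $H\in\cT_V$, $H\bb e_1=y$, and $\norm H\le2$. Therefore
\[
2\norm{\Pi_V\nabla f(V)}\ge|\ip{g,y}|\ge\frac{\kappa\alpha}\lambda\Big(\frac12-2B\lambda\sqrt T\Big)\ge\frac{\kappa\alpha}{4\lambda}\ge\frac{L\lambda}{128B}=4\epsilon.
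\]
Any other $V\in\cM$ has $|z_T(V)|\ge1$, and then $L\norm{X-V}\ge L\lambda/2\ge2\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{t:low}}

We use the standard bound on spherical caps \cite{Ball}: if $\xi$ is uniform on the unit sphere of an $n'$-dimensional subspace and $\norm x\le1$, then $\mathbb P(|\ip{\xi,x}|>a)\le2e^{-n'a^2/2}$. Take $n\ge p$ with
\[
n\ge T+8\lambda^{-2}\ln(8dNmT^2).
\]
If $X\in\conv(\cM)$ is determined by the seed and $\xi_1,\dots,\xi_{j-1}$, then conditioning on these gives
\begin{equation}\label{cap}
\mathbb P\big(|z_j(X)|>1/2\big)\le\frac1{4dNmT^2}.
\end{equation}

\emph{Part (a).} Suppose that $K\le(T-1)m$. Call rounds $(l-1)m+1,\dots,lm$ phase $l$. Consider an auxiliary run in which, during phase $l$, all links of index greater than $l$ are deleted from the functions.

Take a query $X$ of this run, made by an agent that owns link $j$, in a phase $l<j$. Before phase $j-1$, the run involves only $\xi_1,\dots,\xi_{j-2}$. During phase $j-1$, the vector $\xi_{j-1}$ enters only through link $j-1$, whose owners are at distance at least $m$. At most $m-1$ exchanges of that phase precede the query. So $X$ is determined by the seed and $\xi_1,\dots,\xi_{j-2}$, and \eqref{cap} applies to $z_{j-1}(X)$. Likewise, the outputs of this run are determined by the seed and $\xi_1,\dots,\xi_{T-1}$, so \eqref{cap} applies to each $z_T(X_i)$.

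We have listed at most $dNKT+d\le2dNmT^2$ events. With probability at least $1/2$, none of them occurs. In that case, by (i), every deleted link vanishes together with its gradient at each query from which it was deleted. By induction on the queries, the true run then coincides with the auxiliary run, and Lemma~\ref{l:hard} gives $\omega(X_i)\ge2\epsilon$ for all $i$.

Thus $\mathbb E\mean\omega(X_i)^2\ge2\epsilon^2$ on average over the $\xi_j$, and hence for some fixed choice of them. A successful algorithm therefore has $K>(T-1)m$. Part (a) follows from \eqref{mk}.

\emph{Part (b).} Here $m=\lfloor\gamma^{-1/2}/60\rfloor\ge1$ and $m\le\sqrt d$, so $2^{b+1}>d/m\ge\sqrt d$. Suppose that $K<(b-3)m$. Then the output $X_i$ of the distant agent in Lemma~\ref{l:net} depends only on the seed. By \eqref{cap} and Lemma~\ref{l:hard}, $\mathbb E\,\omega(X_i)^2\ge2\epsilon^2$ for some fixed choice of the $\xi_j$.

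A successful algorithm therefore has $K\ge(b-3)m$, and also $K>(T-1)m\ge Tm/2\ge m$ by part (a). Hence $6K\ge m(T+b)$, which proves (b). \qed

\section{Concluding Remarks}\label{s:end}

Measured by $L$, $\Delta$, $\epsilon$, $\gamma$, and $d$, the communication complexity of \eqref{opt} is now known up to absolute constants. For $d\ge\gamma^{-1/2}$, the optimal mean-square bound is attained with one consensus step per iteration.

The results have some limits. The lower bounds are worst-case statements in high dimension, and they concern the combined constant $L$. They do not show that the term $(M_g+L_r)/R$ is needed when it greatly exceeds $L_f$. The bound of Theorem~\ref{t:single} is not claimed to be sharp. As in \cite{WBL}, the subproblem \eqref{sub} is solved exactly and the regularizer is shared. Whether the same complexity is attainable with private regularizers is left open.

\end{document}
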